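\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\td}{\mathbb{T}^d}
\newcommand{\rd}{\mathbb{R}^d}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}

\begin{document}

\title[Short-time existence for mean-field games with congestion]{An elementary proof of short-time existence for mean-field games with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mean-field games; congestion; Picard iteration}
\subjclass[2020]{35Q89, 35A01}

\begin{abstract}
Gomes and Voskanyan showed that second-order mean-field games with congestion have $C^\infty$ solutions if the terminal time is small. We give a short proof of their theorem that uses only calculus and the solution formula for the heat equation. The gradient of the value function and the density are obtained by a Picard iteration in the supremum norm. A single inequality keeps the density away from zero, makes the iteration converge, and bounds the derivatives of all orders on the same time interval. No growth, convexity, or monotonicity condition is needed.
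\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This note concerns the following mean-field game with congestion on the torus $\td=\rd/\mathbb{Z}^d$, $d\geq 1$:
\begin{equation}
\label{maineq}
\begin{cases}
-u_t-\Delta u+m^{\alpha}H_0\left(x, \frac{Du}{m^{\alpha}}\right)+b\cdot Du=V(x,m),\\
m_t-\Delta m-\div\left(D_pH_0\left(x, \frac{Du}{m^{\alpha}}\right)m\right)-\div(bm)=0,\\
u(x, T)=\Psi(x),\quad m(x, 0)=m_0(x).
\end{cases}
\end{equation}
The data are the exponent $\alpha$, the Hamiltonian $H_0$, the vector field $b$, the potential $V$, the terminal cost $\Psi$, and the initial density $m_0$. One seeks a value function $u$ and a positive density $m$ on the closed cylinder $Q=\td\times[0,T]$. Assuming only that the data are smooth and that $m_0$ is positive, we prove:

\begin{teo}
\label{main}
Let $\alpha\in\Rr$, and let Assumptions \ref{smooth} and \ref{pos} of Section \ref{assump} hold. Then there is $T_0>0$ such that, for each $T\in(0,T_0]$, problem \eqref{maineq} has a solution $u,m\in C^\infty(Q)$ with $m\geq\frac12\min m_0>0$.
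\end{teo}

This contains the main theorem of Gomes and Voskanyan \cite[Theorem 1]{GV}; see Remark \ref{compare}. An explicit value of $T_0$ is given in \eqref{T0}.

Mean-field games originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e, and Caines \cite{HMC}. Lions \cite{Lions} introduced congestion models and found conditions for uniqueness. Stationary solutions were constructed in \cite{GM}, and time-dependent weak solutions in \cite{Gr,AP}. The proof in \cite{GV} combines integral estimates, a Moser-type iteration for $1/m$, parabolic regularity, and a continuation argument in which the linearized system is solved by Galerkin's method.

More direct approaches to short-time existence appeared later. Cirant and Tonon \cite{CT} used a contraction for separable Hamiltonians. The two works closest to ours both allow congestion, and they already show that structural hypotheses are unnecessary for small $T$. Cirant, Gianni, and Mannucci \cite{CGM} truncate the nonlinearities and build a contraction from maximal $L^p$ regularity and a parabolic embedding that is uniform in $T$. This yields $W^{2,1}_p$ solutions, whose higher regularity is then a matter of Schauder theory. Their result also covers variable diffusions and regularizing terminal couplings, which we do not treat. Ambrose \cite{A2} iterates a pair of linear heat equations and controls the iterates by energy and commutator estimates in $H^s$, under a smallness condition that involves the $H^s$ norms of the data.

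We use essentially the iteration of \cite{A2}, but we measure the pair $(Du,m)$ in the supremum norm. In the equations for this pair, every nonlinear term is a first derivative of a pointwise function of $(Du,m)$. Moving that derivative onto the heat kernel gives an operator of norm $O(\sqrt T)$. The supremum norm also controls the distance to the singular set $\{m=0\}$, so no truncation is required. Lastly, after any number of spatial differentiations, the highest derivative enters linearly and always with the same coefficient. Hence the condition that gives convergence also gives smoothness. In this way, the proof avoids Sobolev and H\"older spaces, embedding theorems, and parabolic regularity theory.

The ingredients are known, and our contribution is to observe that they suffice for the whole of Theorem \ref{main}. Forward-backward Duhamel formulas were applied to mean-field games in \cite{A1}, and they are written for the pair $(Du,m)$ in \cite{ALMN}; both papers work with norms on the Fourier coefficients. The heat kernel bound is the usual tool in the local theory of semilinear parabolic equations \cite[Chapter 15]{Tay}. Combining convergence in a low norm with bounds in high norms is a standard device for quasilinear hyperbolic systems \cite[Chapter 2]{Maj}.

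Let us recall what \eqref{maineq} describes. An agent chooses the drift $v$ in $dX=v\,dt+\sqrt2\,dW$, where $W$ is a Brownian motion. The agent pays $m^\alpha L_0(x,v+b)+V(x,m)$ per unit time and $\Psi$ at time $T$. For $\alpha>0$, the factor $m^\alpha$ raises the price of motion inside a crowd. If $H_0(x,p)=\sup_v\{-v\cdot p-L_0(x,v)\}$, the first equation in \eqref{maineq} governs the optimal cost, and the second governs the law of the optimal trajectories. This interpretation plays no role in the proof.

The hypotheses and the notation are fixed in Section \ref{assump}. Section \ref{linear} contains the bound for the heat equation. We apply it to the iterates in Section \ref{short} and to their derivatives in Section \ref{reg}. Theorem \ref{main} is proved in Section \ref{exist}.

\section{Assumptions}
\label{assump}

Since the terminal time varies, we regard $b$ as given on a fixed interval $[0,T_1]$, with $T_1>0$, and take $T\leq T_1$.

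\begin{hyp}
\label{smooth}
The functions $H_0\colon\td\times\rd\to\Rr$, $V\colon\td\times(0,\infty)\to\Rr$, $b\colon\td\times[0,T_1]\to\rd$, and $\Psi,m_0\colon\td\to\Rr$ are of class $C^\infty$.
\end{hyp}

\begin{hyp}
\label{pos}
The number $\delta=\frac12\min m_0$ is positive.
\end{hyp}

\begin{rem}
\label{compare}
These conditions are contained in Assumptions 1, 2, and 10 of \cite{GV}, as numbered in the arXiv version. We do not use the other hypotheses of that paper, which include subquadratic growth of $H_0$ and the bound $0\leq\alpha<\frac{2}{d-2}$.
\end{rem}

For a vector $z$, we set $|z|=\max_i|z_i|$. For a function $f$, we denote by $\|f\|$ the supremum of $|f|$ over its domain. The symbols $D$, $\partial_i$, and $\partial^\beta$ stand for derivatives in $x$. Smooth functions on $Q$ are $C^\infty$ up to $t=0$ and $t=T$.

For $z=(p,m)\in\rd\times(0,\infty)$, let
\begin{align*}
H(x,t,z)&=m^\alpha H_0\left(x,\frac{p}{m^\alpha}\right)+b(x,t)\cdot p-V(x,m),\\
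B(x,t,z)&=m\,D_pH_0\left(x,\frac{p}{m^\alpha}\right)+m\,b(x,t).
\end{align*}
The map $F=(H,B)$ takes values in $\Rr^{1+d}$ and is smooth. We need no other property of it. If $w\colon Q\to\rd\times(0,\infty)$, we write $F[w](x,t)=F(x,t,w(x,t))$, and likewise for $H$ and $B$. The two equations in \eqref{maineq} become
\begin{equation}
\label{compact}
-u_t-\Delta u+H[w]=0,\qquad m_t-\Delta m-\div B[w]=0,\qquad\text{where } w=(Du,m).
\end{equation}

\section{A linear estimate for arbitrary terminal time}
\label{linear}

Let $G_t(x)=(4\pi t)^{-d/2}e^{-x\cdot x/(4t)}$. For a periodic function $\phi$, let $P_t\phi=G_t*\phi$, with the convolution taken over $\rd$, and let $P_0\phi=\phi$. Because $G_t$ is a probability density,
\begin{equation}
\label{maxp}
\min\phi\leq P_t\phi\leq\max\phi .
\end{equation}
Define $w^0\colon Q\to\Rr^{d+1}$ by $w^0(t)=(P_{T-t}D\Psi,\,P_tm_0)$.

\begin{lemma}
\label{heat}
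Let $f=(h,g)\colon Q\to\Rr\times\rd$ be smooth. Then
\begin{equation}
\label{duhamel}
u(t)=P_{T-t}\Psi-\int_t^TP_{s-t}h(s)\,ds,\qquad
m(t)=P_tm_0+\int_0^tP_{t-s}\div g(s)\,ds
\end{equation}
are smooth on $Q$ and solve
\[
-u_t-\Delta u+h=0,\qquad m_t-\Delta m-\div g=0,\qquad u(T)=\Psi,\quad m(0)=m_0 .
\]
Moreover, $(Du,m)=w^0+Af$, where $A$ is a linear operator that commutes with every $\partial^\beta$ and satisfies
\begin{equation}
\label{Abound}
\|Af\|\leq 2d\sqrt T\,\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is Duhamel's formula. To verify it, note that $P_t$ multiplies the $k$-th Fourier coefficient by $e^{-4\pi^2(k\cdot k)t}$. The Fourier coefficients of $\Psi$, $m_0$, $f$, and each time derivative of $f$ decay faster than any power of $|k|$, uniformly in $t$. Thus the Fourier series of \eqref{duhamel} can be differentiated term by term on $Q$ any number of times, and the equations hold mode by mode.

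By \eqref{duhamel}, we have $(Du,m)=w^0+Af$ with
\[
Af(t)=\left(-\int_t^TP_{s-t}Dh(s)\,ds,\ \int_0^tP_{t-s}\div g(s)\,ds\right).
\]
This operator is linear and commutes with $\partial^\beta$. For smooth periodic $\phi$ and $\tau>0$, an integration by parts gives
\[
\|P_\tau\partial_i\phi\|=\|(\partial_iG_\tau)*\phi\|\leq\|\phi\|\int_{\rd}|\partial_iG_\tau|\,dx=\frac{\|\phi\|}{\sqrt{\pi\tau}} .
\]
Each component of $Af$ is the time integral of at most $d$ such terms. Since $\int_0^T(\pi\tau)^{-1/2}d\tau\leq2\sqrt T$, we obtain \eqref{Abound}.
\end{proof}

\section{Short-time estimates}
\label{short}

Consider the compact convex set
\[
K=\big\{(p,m):\ |p|\leq\|D\Psi\|+\delta,\ \ \delta\leq m\leq\|m_0\|+\delta\big\}\subset\rd\times(0,\infty).
\]
By \eqref{maxp}, every function $w$ with $\|w-w^0\|\leq\delta$ takes values in $K$. By compactness, there is a constant $L>0$, independent of $T$, such that
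\begin{equation}
\label{Ldef}
|F|\leq L\delta\quad\text{and}\quad|D_zF\,\xi|\leq L|\xi|\qquad\text{on }\td\times[0,T_1]\times K,\ \text{ for all }\xi\in\Rr^{d+1}.
\end{equation}
Set
\begin{equation}
\label{T0}
T_0=\min\left\{T_1,\frac{1}{(4dL)^2}\right\},
\end{equation}
and fix $T\in(0,T_0]$ for the rest of the paper. Then \eqref{Abound} gives
\begin{equation}
\label{key}
\|Af\|\leq\frac{1}{2L}\|f\|.
\end{equation}

Starting from $w^0$, we let $(u^{n+1},m^{n+1})$ be given by Lemma \ref{heat} with $f=F[w^n]$, and we put $w^{n+1}=(Du^{n+1},m^{n+1})$. Thus,
\begin{equation}
\label{scheme}
\begin{cases}
u^{n+1}_t=-\Delta u^{n+1}+H[w^n],& u^{n+1}(T)=\Psi,\\
m^{n+1}_t=\Delta m^{n+1}+\div B[w^n],& m^{n+1}(0)=m_0,
\end{cases}
\end{equation}
and
\begin{equation}
\label{picard}
w^{n+1}=w^0+AF[w^n].
\end{equation}

\begin{pro}
\label{conv}
Under Assumptions \ref{smooth} and \ref{pos}, every $w^n$ is well defined, is smooth, and takes values in $K$. The sequence $w^n$ converges uniformly on $Q$.
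\end{pro}

\begin{proof}
The function $w^0$ is smooth and takes values in $K$. If the same holds for $w^n$, then $F[w^n]$ is smooth, and so is $w^{n+1}$ by Lemma \ref{heat}. From \eqref{picard}, \eqref{key}, and \eqref{Ldef}, we get $\|w^{n+1}-w^0\|\leq\delta/2$. Hence $w^{n+1}$ takes values in $K$.

Since $K$ is convex, $F$ is $L$-Lipschitz with respect to $z\in K$. Therefore, for $n\geq1$,
\[
\|w^{n+1}-w^n\|\leq\frac1{2L}\big\|F[w^n]-F[w^{n-1}]\big\|\leq\frac12\|w^n-w^{n-1}\|,
\]
and $w^n$ is a Cauchy sequence.
\end{proof}

\section{Short-time regularity}
\label{reg}

We now bound the spatial derivatives of the iterates, with no further restriction on $T$.

\begin{pro}
\label{bounds}
Under Assumptions \ref{smooth} and \ref{pos}, $\sup_n\|\partial^\beta w^n\|<\infty$ for every multi-index $\beta$.
\end{pro}

\begin{proof}
We use induction on the order $k$ of $\beta$. The case $k=0$ is contained in Proposition \ref{conv}. For $k\geq1$, the chain rule gives
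\[
\partial^\beta\big(F[w^n]\big)=D_zF(x,t,w^n)\,\partial^\beta w^n+R^n .
\]
Here, $R^n$ is a polynomial, whose form does not depend on $n$, in the derivatives of $F$ evaluated at $(x,t,w^n)$ and in the spatial derivatives of $w^n$ of order less than $k$. The former are bounded uniformly in $n$ because $w^n$ takes values in $K$, and the latter by the induction hypothesis. Consequently,
\[
C=\|\partial^\beta w^0\|+\frac1{2L}\sup_n\|R^n\|<\infty .
\]
We apply $\partial^\beta$ to \eqref{picard}. Since $\partial^\beta$ commutes with $A$, the bounds \eqref{key} and \eqref{Ldef} yield
\[
\|\partial^\beta w^{n+1}\|\leq C+\frac12\|\partial^\beta w^n\| .
\]
As $\|\partial^\beta w^0\|\leq C$, it follows that $\|\partial^\beta w^n\|\leq2C$ for all $n$.
\end{proof}

\section{Existence of solutions}
\label{exist}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that $\partial_t^j\partial^\beta u^n$ and $\partial_t^j\partial^\beta m^n$ converge uniformly on $Q$ for all $j$ and $\beta$.

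Consider first $j=0$. For smooth $\phi$ on $Q$ and $\varepsilon>0$, Taylor's formula gives
\[
\|\partial_i\phi\|\leq\frac2\varepsilon\|\phi\|+\frac\varepsilon2\|\partial_i^2\phi\| .
\]
Suppose that $\partial^\beta w^n$ converges uniformly, and take $\phi=\partial^\beta(w^n-w^l)$. Then
\[
\limsup_{n,l\to\infty}\|\partial_i\partial^\beta(w^n-w^l)\|\leq\varepsilon\sup_n\|\partial_i^2\partial^\beta w^n\|.
\]
The supremum is finite by Proposition \ref{bounds}, and $\varepsilon$ is arbitrary, so $\partial_i\partial^\beta w^n$ converges uniformly as well. Starting from Proposition \ref{conv}, we conclude that all spatial derivatives of $w^n=(Du^n,m^n)$ converge uniformly. So does $u^n$ itself, because \eqref{duhamel}, \eqref{maxp}, and \eqref{Ldef} give $\|u^{n+1}-u^{l+1}\|\leq TL\|w^n-w^l\|$. This proves the claim for $j=0$.

Next, assume the claim for all derivatives of order at most $j$ in $t$ and of any order in $x$. Apply $\partial_t^j\partial^\beta$ to the equations in \eqref{scheme}. The right-hand sides are polynomials in such derivatives and in derivatives of $F$ evaluated at $(x,t,w^n)$. The derivatives of $F$ are uniformly continuous on $Q\times K$, so the right-hand sides converge uniformly. This is the claim for $j+1$.

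By the claim, $u=\lim u^n$ and $m=\lim m^n$ belong to $C^\infty(Q)$, and we may let $n\to\infty$ in \eqref{scheme}. We obtain \eqref{compact}, together with $u(T)=\Psi$ and $m(0)=m_0$. Thus $(u,m)$ solves \eqref{maineq}. Finally, $(Du,m)$ takes values in the closed set $K$, and therefore $m\geq\delta=\frac12\min m_0$.
\end{proof}

\end{document}
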